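\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\ts}{\widetilde\sigma}
\newcommand{\K}{\mathcal K}

\begin{document}
\title[The stability threshold in a tumor model with time delay]{A short proof of the stability threshold in a tumor model with time delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the free boundary tumor model of Zhao and Hu, in which cell proliferation is delayed by a small time $\tau$. Their main theorem states that the radially symmetric stationary solution is linearly stable, up to translations, when the aggressiveness $\mu$ is below a critical value, and is linearly unstable above it. We give a short, self-contained proof with no expansion in $\tau$. Each Fourier mode is compared with the response to a boundary perturbation that is held fixed. A single inequality, uniform in the mode, shows that the sign of this response decides stability. The proof applies to the linearized delay system itself, and not only to its first-order truncation in $\tau$.
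\end{abstract}
\maketitle

\section{Introduction}

Free boundary models of solid tumors go back to Greenspan \cite{G}. For the basic model, Friedman and Reitich \cite{FR} found symmetry-breaking stationary solutions, and Friedman and Hu \cite{FH} determined when the radial solution loses stability. Byrne \cite{B} introduced a time delay in the radial setting. Zhao and Hu \cite{ZH} extended this to general shapes by following each cell backward along its path.

In their quasi-steady model the tumor occupies a domain $\Omega(t)\subset\mathbb R^2$. The nutrient concentration $\sigma$, the pressure $p$ and the cell path $\xi(s)=\xi(s;\mathbf x,t)$ satisfy
\begin{align}
&\Delta\sigma=\sigma,\qquad -\Delta p=\mu\big[\sigma(\xi(t-\tau),t-\tau)-\ts\big] &&\text{in }\Omega(t),\label{m1}\\
&\xi'(s)=-\nabla p(\xi(s),s),\qquad \xi(t)=\mathbf x, &&t-\tau\le s\le t,\label{m2}\\
&\sigma=1,\qquad p=\kappa,\qquad V_\nu=-\partial_\nu p &&\text{on }\partial\Omega(t).\label{m3}
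\end{align}
Here $\kappa$ is the curvature, $V_\nu$ is the outward normal velocity, and $\mu>0$ is the aggressiveness. The threshold concentration $\ts\in(0,1)$ is fixed throughout. As in \cite{ZH}, the delay is small.

\begin{thm}\label{T1}
There is $h_0>0$, depending only on $\ts$, such that \eqref{m1}--\eqref{m3} has exactly one radially symmetric classical stationary solution $(\sigma_*,p_*,R_*)$ whenever $\mu\tau\le h_0$.
\end{thm}

To linearize, write the boundary as $r=R_*+\varepsilon\rho(\theta,t)$, put $\sigma=\sigma_*+\varepsilon w$ and $p=p_*+\varepsilon q$, and keep the terms of order $\varepsilon$. This gives the system \eqref{lin} below. Its initial data are a $C^1$ function $\rho(\cdot,0)$ and the values of $w$ and $q_r$ for $-\tau\le t<0$. These values may be any bounded continuous functions of $(r,\theta,t)$, so the time-independent data of \cite{ZH} are included.

Let $I_n$ denote the modified Bessel functions, let $R^0>0$ be the root of $2I_1(R)=\ts RI_0(R)$, and set
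\[
\mu_*^0=\frac{6I_0(R)I_2(R)}{R^3\,[I_2(R)^2-I_1(R)I_3(R)]}\bigg|_{R=R^0}.
\]
This is the critical value found in \cite{ZH}.

\begin{thm}\label{T2}
If $h_0$ and $\tau_0$ are small enough, depending only on $\ts$, then for each $0<\tau\le\tau_0$ there is a critical value $\mu_*=\mu_*^0+O(\tau)$ in $(0,h_0/\tau)$ with the following properties.
\begin{itemize}
\item[(i)] If $0<\mu<\mu_*$, then $(\sigma_*,p_*,R_*)$ is linearly stable: there is $\delta>0$ such that every solution of the linearized system satisfies
\begin{equation}\label{decay}
|\rho(\theta,t)-(a_1\cos\theta+b_1\sin\theta)|\le Ce^{-\delta t},\qquad t>0,
\end{equation}
for some constants $a_1$, $b_1$ and $C$.
\item[(ii)] If $\mu_*<\mu\le h_0/\tau$, then it is linearly unstable: some time-independent initial data give $\rho=\rho_2(t)\cos2\theta$ with $\rho_2$ growing exponentially.
\end{itemize}
In particular, each fixed $\mu<\mu_*^0$ gives linear stability, and each fixed $\mu>\mu_*^0$ gives linear instability, for all sufficiently small $\tau$.
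\end{thm}

\begin{rem}
The last sentence is the main theorem of \cite{ZH} (Theorem 1.2 there). In that paper the stationary solution is constructed for $\tau$ small depending on $\mu$, and we have made this standing assumption explicit. We make no claim when $\mu\tau>h_0$.
\end{rem}

The proof in \cite{ZH} expands each Fourier mode as $\rho_n^0+\tau\rho_n^1+O(\tau^2)$ and studies the two coefficients, without estimating the remainder. It quotes three Bessel function inequalities from earlier work, solves a chain of auxiliary boundary value problems, and treats $n=1$ by a long explicit cancellation. The closest later papers, by Wang, Zhou and Song \cite{WZS} on angiogenesis and by He, Xing and Hu \cite{HXH} on multi-layer tumors, use the same expansion. Stationary bifurcation for \eqref{m1}--\eqref{m3} is studied in \cite{ZH2}.

We keep the delay intact. If the $n$th mode of the boundary is held at amplitude one, the pressure produces a boundary velocity $\Lambda_n$. Lemma \ref{key} shows that the true motion is $\rho_n'=\Lambda_n\rho_n$ up to an error that is small \emph{relative to} $\Lambda_n\rho_n$, however large or small $\Lambda_n$ may be. Hence only the signs of the $\Lambda_n$ matter. Translation invariance gives $\Lambda_1=0$, and one integral identity gives the other signs.

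The tools are classical. Bounding $\rho(t)-\rho(t-\tau)$ through the equation for $\rho'$ is a standard device for small delays; see \cite{DSS} for the scalar theory. Our decay estimate is a variant of Halanay's inequality \cite{H}, and the Bessel identity is an integral of Lommel type \cite[Chapter V]{W}. That the first mode represents translations is already pointed out in \cite{ZH}.

Section 2 proves Theorem \ref{T1}, and Section 3 proves Theorem \ref{T2}. No result of the tumor papers cited above is used.

\section{Radially Symmetric Stationary Solution}

We write $h=\mu\tau$, and $\|\cdot\|$ for the norm of $C[0,1]$ and of operators on it. Unless stated otherwise, $C$ and the constants in $O(\cdot)$ depend only on $\ts$. The number $h_0\le1$ will be decreased finitely many times.

For a radial stationary solution of radius $R$, put $x=r/R$ and
\[
S(x)=\sigma_*(Rx)=\frac{I_0(Rx)}{I_0(R)},\qquad \beta(x)=\frac{p_*'(Rx)}{\mu R}.
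\]
The boundary is at rest, so $\beta$ lies in $E=\{\beta\in C^1[0,1]:\beta(0)=\beta(1)=0\}$. For every $\beta\in E$, the flow defined by $\partial_sX_s=\beta(X_s)$, $X_0(x)=x$, preserves $[0,1]$. A cell now at radius $Rx$ was at radius $RX_s(x)$ a time $s/\mu$ earlier. Since $p_*$ is determined by $\beta$ and $p_*(R)=1/R$, the stationary problem is to find $(\beta,R)\in E\times(0,\infty)$ with
\begin{equation}\label{stat}
\beta'+\beta/x=\ts-S\circ X_h .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
The map $\beta\mapsto f=\beta'+\beta/x$ is an isomorphism from $E$ onto the hyperplane $\{f\in C[0,1]:\int_0^1xf\dif x=0\}$, with inverse
\begin{equation}\label{inv}
\beta(x)=x\int_0^1zf(xz)\dif z .
\end{equation}
Let $P(R)=2\int_0^1xS\dif x=2I_1(R)/(RI_0(R))$. On the unit disk, $\partial_RS$ satisfies $(\Delta-R^2)\partial_RS=2RS>0$ and has zero boundary values. So $\partial_RS<0$ inside, and $P'<0$. Also $P(0+)=1$ and $P(\infty)=0$. Thus for $h=0$, equation \eqref{stat} has exactly one solution $(\beta^0,R^0)$.

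By the differentiable dependence of flows on parameters, both sides of \eqref{stat} are $C^1$ maps of $(\beta,R,h)$ into $C[0,1]$. At $(\beta^0,R^0,0)$ the derivative of their difference in $(\beta,R)$ is
\[
(\gamma,a)\mapsto\gamma'+\gamma/x+a\,\partial_RS .
\]
It is invertible because $P'(R^0)\neq0$. The implicit function theorem gives a locally unique $C^1$ curve of solutions $h\mapsto(\beta,R)$.

Now take any solution of \eqref{stat}. The right side has modulus at most $1$, so
\begin{equation}\label{flow}
|\beta(x)|\le x/2,\qquad X_s(x)\le e^{s/2}x,\qquad |X_s(x)-x|\le s/2\qquad(s\ge0).
\end{equation}
If $W:[0,1]\to[0,1]$ is nondecreasing and is extended by constants to $\mathbb R$, then
\begin{equation}\label{mono}
\int_0^1|W\circ X_h-W|\dif x\le\int_{\mathbb R}\big[W(x+\tfrac h2)-W(x-\tfrac h2)\big]\dif x\le h .
\end{equation}
Multiplying \eqref{stat} by $2x$, integrating, and taking $W=S$, we get
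\begin{equation}\label{P}
|P(R)-\ts|\le2h .
\end{equation}
Hence $R\to R^0$ as $h\to0$, uniformly over all solutions. Then $\beta\to\beta^0$ in $E$, by \eqref{stat}--\eqref{flow}. So for small $h$ every solution lies on the curve above.
\end{proof}

From now on $(\beta,R)$ is this solution and $0\le h\le h_0$. The right side $f$ of \eqref{stat} is bounded in $C^1$, and $\beta'(x)=f(x)-\int_0^1zf(xz)\dif z$. Therefore
\begin{equation}\label{C2}
\|\beta\|_{C^2[0,1]}\le C,\qquad \beta'(1)=\ts-1 ,
\end{equation}
where the second statement is \eqref{stat} at $x=1$.

\section{Linear Stability}

Let $\xi_*(s)$ be the radius of the unperturbed cell path with $\xi_*(t)=r$, and let $\varepsilon\zeta(s)$ be its first-order change. The change in angle does not enter, because $\sigma_*$ and $p_*$ are radial. The linearized system, as in \cite[Section 4]{ZH}, is posed for $r<R$:
\begin{equation}\label{lin}
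\left\{
\begin{aligned}
&\Delta w=w,\\
&-\Delta q=\mu w(\xi_*(t-\tau),\theta,t-\tau)+\mu\sigma_*'(\xi_*(t-\tau))\,\zeta(t-\tau),\\
&\zeta'(s)=-p_*''(\xi_*(s))\,\zeta(s)-q_r(\xi_*(s),\theta,s),\qquad\zeta(t)=0,\\
&w|_{r=R}=-\sigma_*'(R)\rho,\qquad q|_{r=R}=-(\rho+\rho_{\theta\theta})/R^2,\\
&\rho_t=-p_*''(R)\rho-q_r|_{r=R}.
\end{aligned}\right.
\end{equation}
We use $x=r/R$ and take $\mu t$ as the new time, so that the delay becomes $h$. We divide $\rho$ and $\zeta$ by $R$, divide $q$ by $\mu R^2$, and put $\varphi(s)=\zeta(t-s)$. Let
\[
L_n=-\partial_x^2-\frac1x\partial_x+\frac{n^2}{x^2},\qquad W_n(x)=\frac{I_n(Rx)}{I_n(R)},\qquad k_n=\frac{n(n^2-1)}{\mu R^3}.
\]
For $t\ge0$ the coefficients of $\cos n\theta$, and likewise those of $\sin n\theta$, satisfy
\begin{align}
&w_n=-S'(1)\rho_n(t)W_n,\label{w}\\
&L_nq_n=w_n(X_h,t-h)+S'(X_h)\varphi_n(h),\qquad q_n(1,t)=\frac{n^2-1}{\mu R^3}\rho_n(t),\label{q}\\
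&\partial_s\varphi_n=\beta'(X_s)\varphi_n+\partial_xq_n(X_s,t-s),\qquad\varphi_n(0)=0,\label{phi}\\
&\rho_n'=(1-\ts)\rho_n-\partial_xq_n(1,t).\label{rho}
\end{align}
Solutions are understood mode by mode: $\rho_n$ is locally Lipschitz, and $w_n$, $q_n$, $\partial_xq_n$ are bounded on bounded time intervals. This includes classical solutions.

\subsection{Properties of Bessel functions}
We use the differential equation for $I_n$, the positivity of its power series, and the recurrences
\[
I_n'(r)=I_{n+1}(r)+\frac nrI_n(r),\qquad I_{n+1}'(r)=I_n(r)-\frac{n+1}rI_{n+1}(r).
\]
In particular, $W_n$ is nondecreasing with values in $[0,1]$.

\begin{lem}\label{bessel}
For every $n\ge0$,
\begin{equation}\label{id}
1-P(R)-S'(1)\int_0^1x^{n+1}W_n\dif x=\frac{I_2I_n-I_1I_{n+1}}{I_0I_n}(R)=(n-1)c_n,
\end{equation}
where
\[
c_n=\frac2{I_0(R)}\int_0^1x^{n-1}W_n(x)I_2(Rx)\dif x>0 .
\]
Moreover, $c_n\le c_2$ for $n\ge2$.
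\end{lem}

\begin{proof}
The recurrences give $1-P=I_2/I_0$, $S'(1)=RI_1/I_0$ and $\int_0^1x^{n+1}W_n\dif x=I_{n+1}/(RI_n)$, all evaluated at $R$. This is the first equality. They also give
\[
\big[r^n(I_2I_n-I_1I_{n+1})\big]'=2(n-1)r^{n-1}I_2I_n ,
\]
and integration over $(0,R)$ yields the second.

For $n\ge2$ the function $W_2-W_n$ vanishes at $0$ and $1$, and
\[
(L_2+R^2)(W_2-W_n)=(n^2-4)x^{-2}W_n\ge0 .
\]
So it has no negative minimum. Thus $W_n\le W_2$, and $c_n\le c_2$.
\end{proof}

\subsection{Reduction to a delay equation}
For $f\in C[0,1]$, the bounded solution of $L_nq=f$, $q(1)=0$, has derivative
\begin{equation}\label{T}
T_nf(x)=\frac12\int_x^1\Big(\frac xy\Big)^{n-1}f\dif y-\frac12\int_0^x\Big(\frac yx\Big)^{n+1}f\dif y-\frac{x^{n-1}}2\int_0^1y^{n+1}f\dif y .
\end{equation}
For $n=0$ this reduces to $-x^{-1}\int_0^xyf\dif y$. Hence, for all $n\ge0$,
\[
\|T_n\|\le1,\qquad T_nf(1)=-\int_0^1y^{n+1}f\dif y .
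\]
Put $e_n(x)=x^{n-1}$ for $n\ge1$, and $e_0=1$ (note that $k_0=0$). For $0\le s\le h$ define
\begin{gather*}
J_s=S'(X_h)\exp\int_s^h\beta'(X_z)\dif z,\qquad K_n(s)u=T_n\big(J_s\cdot(u\circ X_s)\big),\\
\K_n=\int_0^hK_n(s)\dif s,\qquad v_n=-S'(1)\,T_n(W_n\circ X_h).
\end{gather*}
These objects depend on $\mu$ and $\tau$ only through $h$, and
\begin{equation}\label{bounds}
\|v_n\|\le C,\qquad\|K_n(s)\|\le C,\qquad\|\K_n\|\le Ch\le\tfrac12 .
\end{equation}

Set $\rho_n(t)=\rho_n(0)$ for $t<0$, and $u_n(t)=\partial_xq_n(\cdot,t)$. Solving \eqref{phi} and then \eqref{q}, we obtain
\begin{equation}\label{u}
u_n(t)=k_n\rho_n(t)e_n+\rho_n(t-h)v_n+\int_0^hK_n(s)u_n(t-s)\dif s+d_n(t),\qquad t\ge0 .
\end{equation}
The last term carries the initial values of $w$. It equals $T_n[w_n(X_h,t-h)]-\rho_n(0)v_n$ for $t<h$, and it vanishes for $t\ge h$. After \eqref{rho} is integrated, \eqref{rho} and \eqref{u} form a linear Volterra system with bounded kernels. Picard iteration gives a unique global solution, and $u_n(t)\in C[0,1]$ is continuous in $t$ except possibly at $0$ and $h$.

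If $\rho_n$ is held equal to $1$ and $d_n=0$, the unique time-independent solution of \eqref{u} is
\[
U_n=(1-\K_n)^{-1}(k_ne_n+v_n).
\]
The right side of \eqref{rho} then takes the value
\begin{equation}\label{Lam}
\Lambda_n=1-\ts-U_n(1)=A_n-k_nB_n,
\end{equation}
where
\[
A_n=1-\ts-\big[(1-\K_n)^{-1}v_n\big](1),\qquad B_n=\big[(1-\K_n)^{-1}e_n\big](1).
\]
We have $v_n(1)=S'(1)\int_0^1x^{n+1}W_n(X_h)\dif x$. So \eqref{bounds}, \eqref{mono}, \eqref{P} and \eqref{id} give, uniformly in $n$,
\begin{equation}\label{AB}
A_n=(n-1)c_n+O(h),\qquad B_n=1+O(h).
\end{equation}
Take $h_0$ so small that $B_n\ge\frac12$. Since $|A_n|\le C$ by \eqref{bounds}, it follows from \eqref{Lam} that
\begin{equation}\label{U}
\|U_n\|\le C(1+k_n)\le C(1+|\Lambda_n|).
\end{equation}

\subsection{Sign of $\Lambda_n$}
The radius $R$ stays near $R^0$, so $c_0$ and $c_2$ are bounded away from zero. By \eqref{AB} and $c_n\le c_2$, we can choose $h_0$ so that
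\begin{equation}\label{ratio}
A_0<0<A_2,\qquad \frac{A_n}{B_n}\le\frac32(n-1)\frac{A_2}{B_2}\quad(n\ge3).
\end{equation}
Define
\[
m(h)=\frac{6B_2}{R^3A_2}>0 .
\]
By \eqref{AB} and \eqref{id}, $m(h)\to m(0)=\mu_*^0$ as $h\to0$.

\begin{lem}\label{sign}
We have $\Lambda_0<0$ and $\Lambda_1=0$, and $\Lambda_2$ has the sign of $\mu-m(h)$. If $\Lambda_2<0$, then $\Lambda_n\le-k_n/8$ for all $n\ge3$.
\end{lem}

\begin{proof}
\emph{Case 1: $n\ge2$.} We have $\Lambda_2=A_2(1-m(h)/\mu)$. If this is negative, then $A_2/B_2<k_2$. For $n\ge3$ we have $k_n\ge2(n-1)k_2$, so \eqref{ratio} gives $A_n/B_n\le\frac34k_n$. Hence $\Lambda_n\le-k_nB_n/4\le-k_n/8$.

\emph{Case 2: $n=0$.} Here $\Lambda_0=A_0<0$.

\emph{Case 3: $n=1$.} An infinitesimal translation of the stationary solution is
\[
\rho_1=1,\qquad w_1=-S',\qquad q_1=-\beta,\qquad\varphi_1(s)=1-\partial_xX_s .
\]
It satisfies \eqref{w} because $S'=S'(1)W_1$. It satisfies \eqref{q} and \eqref{phi} because these are the $x$-derivatives of \eqref{stat} and of $\partial_sX_s=\beta(X_s)$. Hence $U_1=-\beta'$, and $\Lambda_1=0$ by \eqref{C2}.
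\end{proof}

\subsection{Decay and growth of a mode}
Fix $n$ and drop it from the notation. For $t\ge-h$ put
\[
g(t)=u(t)-\rho(t)U,\qquad N(t)=|\Lambda\rho(t)|+\|g(t)\| .
\]

\begin{lem}\label{key}
If $h_0$ is small enough, independently of $n$ and $\mu$, then for $t\ge0$
\begin{equation}\label{main}
|\rho'(t)-\Lambda\rho(t)|\le\|g(t)\|,\qquad\|g(t)\|\le\frac18\sup_{[t-h,t]}N+\|d(t)\| ,
\end{equation}
where $\rho'$ is the right derivative.
\end{lem}

\begin{proof}
Equation \eqref{rho} reads $\rho'=\Lambda\rho-g|_{x=1}$, which gives the first inequality. Subtracting $\rho(t)U=\rho(t)(ke+v+\K U)$ from \eqref{u}, we find
\begin{equation}\label{g}
\begin{split}
g(t)-d(t)={}&\big(\rho(t-h)-\rho(t)\big)v\\
&+\int_0^hK(s)\Big[g(t-s)+\big(\rho(t-s)-\rho(t)\big)U\Big]\dif s .
\end{split}
\end{equation}
Let $M=\sup_{[t-h,t]}N$. We have $|\rho'|\le N$ at all times, including negative ones, where $\rho'=0$. So for $0\le s\le h$,
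\[
|\rho(t-s)-\rho(t)|\le hM,\qquad|\Lambda|\,|\rho(t-s)-\rho(t)|\le2M ,
\]
the second bound being the triangle inequality. By \eqref{U}, the square bracket in \eqref{g} has norm at most $CM$. By \eqref{bounds}, $\|g(t)-d(t)\|\le ChM$. Take $Ch_0\le\frac18$.
\end{proof}

\begin{lem}\label{dich}
{\rm(a)} Let $\delta>0$ satisfy $e^{\delta h}\le2$. If $\Lambda\le-2\delta$ or $\Lambda=0$, then
\[
N(t)\le(4N_0+24D)e^{-\delta t}\quad(t\ge0),\qquad\text{where } N_0=\sup_{[-h,0)}N,\quad D=\sup_{[0,h)}\|d\| .
\]

{\rm(b)} If $\Lambda>0$, the time-independent initial data $\rho=1$, $w=-S'(1)W$, $u=U$ give $\rho(t)\ge e^{\Lambda t/2}$.
\end{lem}

\begin{proof}
(a) Fix $t_1>0$ and let $Z=\sup_{[-h,t_1]}e^{\delta t}N(t)<\infty$. For $0\le t\le t_1$, the second inequality in \eqref{main} gives
\[
\|g(t)\|\le(Z/4+2D)e^{-\delta t}.
\]
Under either hypothesis, $|\Lambda|\int_0^te^{\Lambda(t-s)}e^{-\delta s}\dif s\le2e^{-\delta t}$. So the first inequality in \eqref{main} and variation of constants give
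\[
|\Lambda\rho(t)|\le\big[\,|\Lambda\rho(0)|+2(Z/4+2D)\big]e^{-\delta t}.
\]
Since $|\Lambda\rho(0)|\le N_0$, adding these bounds yields $Z\le N_0+\frac34Z+6D$. Thus $Z\le4N_0+24D$ for every $t_1$.

(b) Here $d=0$. By \eqref{g}, $g$ is continuous and vanishes on $[-h,0]$. Suppose that $\|g\|=\Lambda\rho/2$ for the first time at $t_1>0$. On $[0,t_1]$ we have $\rho'\ge\Lambda\rho/2$, so $\rho$ is positive and increasing. Hence $N\le\frac32\Lambda\rho(t_1)$ on $[-h,t_1]$. Then \eqref{main} gives $\|g(t_1)\|\le\frac3{16}\Lambda\rho(t_1)$, a contradiction. So $\rho'\ge\Lambda\rho/2$ for all $t\ge0$.
\end{proof}

\subsection{The critical value}

\begin{thm}\label{crit}
Let $\mu\tau\le h_0$. If $\mu<m(\mu\tau)$, then \eqref{decay} holds. If $\mu>m(\mu\tau)$, then the mode $n=2$ grows exponentially for some time-independent initial data.
\end{thm}

\begin{proof}
The second claim follows from Lemmas \ref{sign} and \ref{dich}(b). For the first, Lemma \ref{sign} provides $\delta>0$ with $e^{\delta h}\le2$ and $\Lambda_n\le-2\delta(1+n)^3$ for all $n\ne1$. Let $H$ bound the initial values of $|w|+|q_x|$. By Lemma \ref{dich}(a), \eqref{bounds} and \eqref{U}, every mode satisfies
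\[
N(t)\le C\big[(1+|\Lambda_n|)\,|\rho_n(0)|+H\big]e^{-\delta t}.
\]
For $n\ne1$, division by $|\Lambda_n|$ gives
\[
|\rho_n(t)|\le C(1+\delta^{-1})\big[\,|\rho_n(0)|+H(1+n)^{-3}\big]e^{-\delta t}.
\]
This is summable in $n$ because $\rho(\cdot,0)\in C^1$. For $n=1$ we use $|\rho_1'|\le N$: the coefficients of $\cos\theta$ and $\sin\theta$ converge to limits at the rate $e^{-\delta t}$. Summing the Fourier series and undoing the scaling gives \eqref{decay}.
\end{proof}

Since $m(h)\to\mu_*^0$, this already proves the last sentence of Theorem \ref{T2}. To obtain a single critical value at a fixed delay, we need one more fact.

\begin{lem}\label{lip}
The function $m$ is Lipschitz on $[0,h_0]$.
\end{lem}

\begin{proof}
Since $R$ is $C^1$ in $h$ and $A_2>0$, it suffices to show that $V=(1-\K_2)^{-1}\psi$ is Lipschitz in $h$, with values in $C[0,1]$, for $\psi=e_2$ and $\psi=v_2$.

By \eqref{flow} and $S'(0)=W_2(0)=0$, both $|J_s(x)|$ and $W_2(X_h(x))$ are at most $Cx$. So $v_2$ and $\K_2V$ have the form $T_2f$ with $|f(x)|\le Cx$. For such $f$, the derivative
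\[
(T_2f)'=-f+\frac12\int_x^1\frac fy\dif y+\frac3{2x^4}\int_0^xy^3f\dif y-\frac12\int_0^1y^3f\dif y
\]
is bounded. Thus $V=\psi+\K_2V$ is Lipschitz in $x$, uniformly in $h$.

The map $h\mapsto\beta\in E$ is $C^1$. Together with \eqref{C2}, this shows that $X_s(x)$ and $J_s(x)$ are Lipschitz in $(h,s,x)$. Let bars denote the objects belonging to a second value $\bar h$. Then $\|\psi-\bar\psi\|+\|(\K_2-\bar\K_2)V\|\le C|h-\bar h|$, and the claim follows from
\[
V-\bar V=(1-\bar\K_2)^{-1}\big[\psi-\bar\psi+(\K_2-\bar\K_2)V\big].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\ell$ be a Lipschitz constant of $m$. Choose $\tau_0$ with $\tau_0\ell<1$ and $\tau_0\max m<h_0$. For $\tau\le\tau_0$, the function $\mu\mapsto\mu-m(\mu\tau)$ is continuous and strictly increasing on $[0,h_0/\tau]$. It is negative at the left endpoint and positive at the right one. Its unique zero $\mu_*$ satisfies
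\[
|\mu_*-\mu_*^0|=|m(\mu_*\tau)-m(0)|\le\ell\tau\max m .
\]
Theorem \ref{crit} now gives (i) and (ii).
\end{proof}

\begin{rem}
Theorem 1.4 of \cite{ZH} states that the delay leaves the critical value unchanged. This holds in the sense of the last sentence of Theorem \ref{T2}, but the term $O(\tau)$ in $\mu_*$ cannot be dropped in general. To see this, let dots denote $h$-derivatives at $h=0$. From \eqref{stat} and the definitions,
\begin{gather*}
P'(R)\dot R=-2\int_0^1xS'\beta\dif x,\qquad\dot B_2=-\int_0^1x^4S'\dif x,\\
\dot A_2=\frac{\mathrm dc_2}{\mathrm dR}\dot R+\int_0^1\big[x^3S'v_2-S'(1)x^3W_2'\beta-2xS'\beta\big]\dif x .
\end{gather*}
When $\ts$ is close to $1$, the radius $R=R^0$ is small. To leading order in $R$,
\begin{gather*}
S'\approx\frac{R^2x}2,\qquad\beta\approx\frac{R^2(x-x^3)}{16},\qquad v_2\approx\frac{R^2(2x^3-x)}{12},\\
W_2'\approx2x,\qquad P'\approx-\frac R4,\qquad c_2\approx\frac{R^2}{24},
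\end{gather*}
and each error carries a further factor $R^2$. Up to $O(R^4)$ we get $\dot R/R=R^2/48$, $\dot A_2/A_2=-R^2/16$ and $\dot B_2=-R^2/12$. Hence $\dot m/m=-R^2/12+O(R^4)<0$. For such $\ts$, a small delay strictly lowers the critical value.
\end{rem}

\end{document}
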